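\documentclass[11pt]{article}

\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Exact Kernel Criteria for Volterra Semimartingales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Knight's classic theorem says that a Brownian convolution $\int_0^t g(t-s)\,dW_s$ is a semimartingale exactly when $g$ has a locally square-integrable derivative. But most Volterra processes of interest have stochastic volatility and drift, and for these the known general conditions are only sufficient. We prove that Knight's condition remains necessary and sufficient when $W$ is replaced by any semimartingale whose quadratic variation is not almost surely singular, and we find its exact substitute for L\'evy noise with stochastic volatility. No regularity is assumed of the kernel, the volatility or the drift. For general kernels and L\'evy bases with a sector condition, we give an explicit necessary and sufficient condition which is the same for all nondegenerate volatilities. As applications, we decide when solutions of stochastic Volterra equations are semimartingales, and we answer the open question of when an ambit field observed along a curve is one.
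\end{abstract}

\noindent{\bf MSC 2020 Classification Numbers:} 60G48, 60H05, 60H20, 60G57

\section{Introduction}

The usual way to show that a Volterra process $X_t=\int_0^t\Psi_{t,s}\,dS_s$ is a semimartingale goes through a stochastic Fubini theorem. One assumes that the kernel is regular in $t$, writes it as the integral of its derivative and interchanges the integrations. For a convolution kernel, this gives
\begin{equation*}
\int_0^t g(t-s)\,dS_s=g(0)S_t+\int_0^t\Big(\int_0^r g'(r-s)\,dS_s\Big)dr;\tag{1.1}
\end{equation*}
see Protter (1985) for smooth random kernels, Barndorff-Nielsen/Schmiegel (2009) and Barndorff-Nielsen/Benth/Pedersen/Veraart (2014) for models with stochastic volatility, and Choulli/Schweizer (2024) for kernels of finite variation [provided that a certain stochastic integral is measure-valued].

Such arguments cannot tell whether the regularity they start from is needed. Necessary conditions are known for deterministic kernels and noise with independent increments. The Gaussian case is due to Knight (1992) and Basse (2009), convolutions with a L\'evy process to Basse/Pedersen (2009), and large classes of infinitely divisible processes to Basse-O'Connor/Rosi\'nski (2013, 2016). These proofs depend on the law of $X$ being infinitely divisible, which is lost as soon as the volatility is random. For kernels of power type, one can sometimes use power variations instead, as in Hu/Nualart/Song (2009). The difficulty for a general kernel is that volatility and drift may react to the past noise, and so might cancel the irregular part of $X$. We show in Section 7 that such a cancellation can really occur.

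In this paper, we prove two characterisations which exclude it. The first concerns convolutions of an arbitrary kernel $g\in L^1_{\rm loc}$ with a general semimartingale $S$. Its simplest case is that {\it if $[S]$ is not a.s.\ singular with respect to Lebesgue measure, then $\int_0^t g(t-s)\,dS_s$ is a semimartingale if and only if $g$ is absolutely continuous with $g'\in L^2_{\rm loc}$}. For drivers with jumps, $L^2$ is replaced by an Orlicz space determined by the small jumps. In particular, if $L$ is a L\'evy process of infinite variation, the answer for $S=\int\sigma\,dL+A$ is the same for every nonzero, pathwise square-integrable volatility $\sigma$ and every drift $A$ of finite variation.

The second characterisation concerns processes $X_t=\int\Psi_t(u)\sigma_u\,\Lambda(du)$ with an arbitrary deterministic kernel and a L\'evy basis $\Lambda$ in time and space. We assume a sector condition on $\Lambda$, which holds for all symmetric bases, and bounds on $\sigma$, which hold for all nonzero stationary square-integrable volatilities. Then $X$ is a semimartingale if and only if $\Psi$ passes an explicit deterministic test in which $\sigma$ does not appear. For $\sigma\equiv1$, we obtain a criterion without any sector condition.

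Our approach is to bound stochastic integrals from below. We use a variant of the weak-type inequality of Burkholder (1966), which only requires the noise to be active with some fixed positive probability. It takes the place of the $L^1$-estimates for infinitely divisible laws of Marcus/Rosi\'nski (2001). The passage from bounds on difference quotients to absolute continuity follows Basse/Pedersen (2009) and Basse-O'Connor/Rosi\'nski (2013). Two further steps are specific to our setting. One absorbs an arbitrary drift by working near a Lebesgue point of its expected variation. The other shows that under the sector condition, the volatility cannot compensate for large jumps.

One application is to ambit fields observed along a curve, whose semimartingale property is posed as an open problem in Podolskij (2015). We solve this, in the filtration of the noise, for curves that move forward in time. For Gaussian noise and a translation-invariant kernel, for example, the kernel must be weakly differentiable in $L^2$ in almost every tangent direction of the curve. Another application shows that the integrated variance in a Volterra Heston model is purely singular whenever the kernel is not locally square-integrable.

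The plan of the paper is as follows. Section 2 fixes the setting, and Section 3 derives the lower bounds. The two main theorems are in Section 4 and their applications in Section 5. Section 6 compares them with the classic results, and Section 7 gives the example of cancellation.

\section{Preliminaries}
This section introduces our notation and the two kinds of noise that we use.

\subsection{Notations}
We work on a filtered probability space $(\Omega,\mathcal F,\mathbb F,P)$. All filtrations satisfy the usual conditions, and our references for stochastic calculus are Dellacherie/Meyer \cite{DM} and Jacod/Shiryaev \cite{JS}. We write $H\cdot S$ for the stochastic integral, $|D|$ for the Lebesgue measure of a set $D$, and $C$ for finite positive constants that may change from line to line. Put $\chi(x):=x^2$ for $|x|\le1$ and $\chi(x):=2|x|-1$ otherwise. This function is convex and 2-Lipschitz, and for $a\ge0$,
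\begin{equation*}
x^2\wedge|x|\le\chi(x)\le x^2\wedge2|x|,\qquad (a\wedge a^2)\chi(x)\le\chi(ax)\le(a\vee a^2)\chi(x).\tag{2.1}
\end{equation*}

A {\it gauge} is a convex function $\Theta:[0,\infty)\to[0,\infty)$ with $\Theta(0)=0$ and $\Theta(y)/y\to\infty$ as $y\to\infty$. It is {\it doubling} if $\Theta(2y)\le4\Theta(y)$. The Orlicz space $L^\Theta$ over Lebesgue measure has the norm $\|f\|_\Theta:=\inf\{\lambda>0:\int\Theta(|f|/\lambda)\le1\}$. If $f$ vanishes outside a set of measure $\delta$, Jensen's inequality gives
\begin{equation*}
\|f\|_{L^1}\le\eta(\delta)\|f\|_\Theta,\qquad\text{where }\eta(\delta):=\delta\,\Theta^{-1}(1/\delta)\to0\text{ as }\delta\to0.\tag{2.2}
\end{equation*}
We write $g\in W^{1,\Theta}_{\rm loc}$ if $g$ agrees a.e.\ on $[0,\infty)$ with a locally absolutely continuous function such that $\int_0^\ell\Theta(|g'|)<\infty$ for all $\ell<\infty$. For $\Theta(y)=y^2$, this is $W^{1,2}_{\rm loc}$.

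\subsection{Semimartingales and their activity}
The {\it elementary integrals} of an adapted process $X$ on $[0,T]$ are the sums $\sum_ih_i(X_{t_i}-X_{t_{i-1}})$, where $0=t_0<\dots<t_n=T$ is a deterministic partition and $h_i$ is $\mathcal F_{t_{i-1}}$-measurable with $|h_i|\le1$. By the Bichteler--Dellacherie theorem, $X$ has a semimartingale modification if and only if it is right-continuous in probability and its elementary integrals are bounded in probability; see \cite[VIII.80]{DM} and Bichteler \cite[Theorem 2.3.4]{Bi}.

Call a semimartingale $X$ with $X_0=0$ {\it tame} on $[0,T]$ if $[X]_T$ is integrable and its elementary integrals are bounded in $L^1$. It is then the sum of a square-integrable martingale and a predictable process of integrable variation. Every semimartingale null at 0 becomes tame under some equivalent probability with bounded density \cite[VII.58]{DM}. Clearly, it stays tame under any further change of this kind.

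Now let $S$ be a real-valued semimartingale with $S_0=0$, and let $\nu^S$ be the compensator of its jump measure. For $y\ge0$, set
\begin{equation*}
\Gamma^S_t(y):=y^2[S]^c_t+\int_{(0,t]\times\mathbb R}\chi\big(y(|x|\wedge1)\big)\,\nu^S(ds,dx).\tag{2.3}
\end{equation*}
Denote by $c_t\,dt$ and $F_t(dx)\,dt$ the parts of $d[S]^c$ and $\nu^S$ which are absolutely continuous in time, with $c$ and $F$ predictable. The absolutely continuous part of $\Gamma^S(y)$ then has the density
$$
\Theta^S_t(y):=c_ty^2+\int\chi\big(y(|x|\wedge1)\big)F_t(dx).
$$

\begin{definition}
Let $\Theta$ be a gauge. We call $S$ {\rm at least $\Theta$-active} if $\liminf_{y\to\infty}\Theta^S_t(y)/\Theta(y)>0$ on a set of positive $P\otimes dt$-measure. We call $S$ {\rm at most $\Theta$-active} if $\limsup_{y\to\infty}\Gamma^S_t(y)/\Theta(y)<\infty$ a.s.\ for every $t$. If both hold, $S$ is {\rm $\Theta$-active}.
\end{definition}

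\begin{lemma}
1) Being at least $\Theta$-active is preserved under an equivalent change of probability with bounded density.\\
2) If $d[S]$ is not a.s.\ singular with respect to Lebesgue measure, then $S$ is $\Theta$-active for $\Theta(y)=y^2$.\\
3) Let $L$ be an $\mathbb F$-L\'evy process of infinite variation, with Gaussian variance $c$ and L\'evy measure $F$. Let $\sigma$ be predictable and not $P\otimes dt$-a.e.\ zero, with $\int_0^t\sigma_s^2\,ds<\infty$ a.s.\ for all $t$. Let $A$ be adapted, RCLL, of finite variation and null at 0. Then $S=\sigma\cdot L+A$ is $\Theta_L$-active for the doubling gauge
$$
\Theta_L(y):=cy^2+\int\chi\big(y(|x|\wedge1)\big)F(dx).
$$
\end{lemma}

\begin{proof}
1) Let $Z$ be the density process. The process $[S]^c$ does not change. By \cite[Theorem III.3.17]{JS}, the new compensator is $Y\nu^S$, where $Z_-(Y-1)$ is a conditional expectation of $\Delta Z$ under the Dol\'eans measure of the jump measure of $S$. So Jensen's inequality gives $E[\int Z_-^2(Y-1)^2d\nu^S]\le E[\sum(\Delta Z)^2]<\infty$. As $\inf Z>0$ a.s., we get $F_t(Y<\frac12)<\infty$ $P\otimes dt$-a.e. The new density is at least $\frac12\Theta^S_t(y)-yF_t(Y<\frac12)$, and $y/\Theta(y)\to0$.

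2) We have $\Theta^S_t(y)\ge c_ty^2$, and $\Gamma^S_t(y)\le y^2\Gamma_t^S(1)$ for $y\ge1$.

3) Infinite variation means that $c>0$ or $\int(|x|\wedge1)F(dx)=\infty$, so that $\Theta_L(y)/y\to\infty$. If $A=0$, then $\Gamma^S(y)$ is absolutely continuous and (2.1) gives $(1\wedge\sigma_t^2)\Theta_L\le\Theta^S_t\le(1\vee\sigma_t^2)\Theta_L$. Because $\chi$ is 2-Lipschitz, adding $A$ changes the measure $d\Gamma^S(y)$ by at most $2y$ times the compensator of $\sum(|\Delta A|\wedge1)$. This affects neither condition.
\end{proof}

\subsection{L\'evy bases}
For our second theorem, time runs through $(-\infty,T]$; a deterministic time change turns this into a bounded interval. Let $\mathcal Z$ be a Polish space and $U:=(-\infty,T]\times\mathcal Z$, with points $u=(s,z)$. Let $m$ be a $\sigma$-finite measure on $U$ with $m(\{s\}\times\mathcal Z)=0$ for all $s$. A L\'evy basis $\Lambda$ with measurable, deterministic characteristics $(b_u,c_u,F_u)$ is built from a Gaussian white noise $W$ with intensity $c\,dm$ and a Poisson random measure $\mu$ on $U\times\mathbb R$ with intensity $\nu(du,dx):=m(du)F_u(dx)$. These are adapted, and their restrictions to times after $t$ are independent of $\mathcal F_t$. For $y>0$ and a function $w\ge0$ on $U$, set
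\begin{align*}
K_u(y)&:=c_uy^2+\int(x^2y^2\wedge1)F_u(dx),\qquad \mathcal K(w):=\int K_u(w(u))\,m(du),\\
b_u(y)&:=b_u+\int x\big(I_{\{|xy|\le1\}}-I_{\{|x|\le1\}}\big)F_u(dx),
\end{align*}
with $K_u(0):=0$. We assume $K_u(1)>0$ for all $u$, which only removes a deterministic part of $\Lambda$. Note that $\mathcal K$ is increasing and $\mathcal K(w+w')\le2\mathcal K(w)+2\mathcal K(w')$. If $\mathcal K(w)<\infty$, then $\mathcal K(w/\lambda)\to0$ as $\lambda\to\infty$.

Unless stated otherwise, we impose the {\it sector condition}
\begin{equation*}
y|b_u(y)|\le CK_u(y)\quad\text{for all }u\in U\text{ and }y>0.\tag{2.4}
\end{equation*}
It holds for all symmetric bases. It also holds for homogeneous bases which are strictly stable, or centred and square-integrable with $c>0$. A {\it volatility} is a predictable random field $\sigma$ on $U$ such that for some $p\in(0,1]$,
\begin{equation*}
\sup_uE[\sigma_u^2]<\infty\quad\text{and}\quad P[|\sigma_u|\ge p]\ge p\text{ for all }u.\tag{2.5}
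\end{equation*}
It may depend on $\Lambda$ in any way and may vanish with positive probability.

Let $w$ be deterministic with $\mathcal K(w)<\infty$, and let $f$ be predictable with $|f|\le Rw$ for a constant $R$. The integral $\Lambda^\sigma(f):=\int f\sigma\,d\Lambda$ is given by
\begin{equation*}
\Lambda^\sigma(f)=M^w(f)+J^w(f)+A^w(f),\tag{2.6}
\end{equation*}
where
\begin{align*}
M^w(f)&:=\int f\sigma\,dW+\int_{\{w|x|\le1\}}f\sigma x\,d(\mu-\nu),\\
J^w(f)&:=\int_{\{w|x|>1\}}f\sigma x\,d\mu,\qquad A^w(f):=\int_{\{w>0\}}f(u)\sigma_u\,b_u(w(u))\,m(du).
\end{align*}
This is the usual integral of Rajput/Rosi\'nski \cite{RR} and Chong/Kl\"uppelberg \cite{CK}. It does not depend on $w$, because changing $w$ only moves a set of finite $\nu$-measure between the three terms. From (2.4) and (2.5), we get
\begin{equation*}
E[M^w(f)^2]\le CR^2\mathcal K(w),\qquad\Big\|\int_{\{w>0\}} w|\sigma\, b(w)|\,dm\Big\|_{L^2}\le C\mathcal K(w).\tag{2.7}
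\end{equation*}
Moreover, $P[J^w(f)\ne0]\le\nu(w|x|>1)\le\mathcal K(w)$. Using these bounds for $w/\lambda$ and $R=\lambda$ yields
\begin{equation*}
P[|\Lambda^\sigma(f)|>\lambda]\le C\mathcal K(w/\lambda)\quad\text{whenever }|f|\le w\text{ and }\lambda>0.\tag{2.8}
\end{equation*}
Finally, for deterministic $f$ we define the seminorm
$$
\|f\|_w:=\inf\Big\{\lambda>0:\int c\,(f/\lambda)^2dm+\int_{\{w|x|\le1\}}\chi(fx/\lambda)\,d\nu\le1\Big\}.
$$
It increases with $|f|$ and decreases with $w$. For a Gaussian basis, it is the norm of $L^2(c\,dm)$.

\section{Lower bounds for stochastic integrals}
We proceed in three steps. The first subsection contains a general martingale inequality. The second applies it to an active semimartingale, and the third to sums of integrals with respect to a L\'evy basis.

\subsection{A martingale inequality}
For a square-integrable martingale $Z$ on $[0,T]$ with $Z_0=0$, let $\mathcal C(Z)$ be the terminal value of the compensator of $[Z]^c+\sum\chi(\Delta Z)$. The following is a compensated variant of the weak-type inequality in Burkholder \cite{Bu}.

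\begin{lemma}
We have $E[1\wedge\mathcal C(Z)]\le24E[|Z_T|]$.
\end{lemma}

\begin{proof}
The convex function $\phi(x):=\sqrt{1+x^2}-1$ satisfies $\phi(x)\le|x|$, $|\phi'|\le1$, and $\phi''\ge5^{-3/2}>\frac2{23}$ on $[-2,2]$. So for $|z|\le1$,
$$
\phi(z+x)-\phi(z)-\phi'(z)x\ge\frac2{23}\int_0^{|x|\wedge1}(|x|-y)\,dy=\frac{\chi(x)}{23}.
$$
With $\tau:=\inf\{t:|Z_t|>1\}\wedge T$, It\^o's formula therefore gives
$$
E\Big[[Z]^c_\tau+\sum_{s\le\tau}\chi(\Delta Z_s)\Big]\le23E[\phi(Z_\tau)]\le23E[|Z_T|].
$$
The left-hand side is at least $E[\mathcal C(Z)I_{\{\tau=T\}}]$, and $P[\tau<T]\le E[|Z_T|]$.
\end{proof}

\subsection{Integrals with respect to a semimartingale}

\begin{lemma}
Let $S$ be tame on $[0,T]$ with canonical decomposition $S=M+A$. Suppose that $S$ is at least $\Theta$-active on $[0,T_0]$, where $T_0\le T$. Then there exist $n\in\mathbb N$, $p>0$ and a Borel set $D\subseteq[0,T_0]$ with $|D|>0$ such that with the gauge $\Theta^\circ:=\frac1n(\Theta-\Theta(n))^+$,
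$$
E[|f\cdot M_T|]\ge\frac p{24}\|fI_D\|_{\Theta^\circ}\quad\text{for all bounded Borel functions }f.
$$
\end{lemma}

\begin{proof}
For large $n$, the set $B$ of all $(\omega,s)$ with $s\le T_0$ and $\Theta^S_s(y)\ge\Theta(y)/n$ for all $y\ge n$ has positive $P\otimes ds$-measure. On $B$, we have $\Theta^S_s\ge\Theta^\circ$. Choose $p>0$ such that $D:=\{s:P[(\cdot,s)\in B]\ge p\}$ has positive measure.

We have $\Delta M=\Delta S$ outside the predictable set $\{\Delta A\ne0\}$, whose sections are countable. Hence for any $\lambda>0$,
$$
\mathcal C(f\cdot M/\lambda)\ge\int_0^T\Theta^S_s(|f(s)|/\lambda)\,ds\ge\int_DI_B(\cdot,s)\,\Theta^\circ(|f(s)|/\lambda)\,ds.
$$
Take $\lambda=\|fI_D\|_{\Theta^\circ}$, which we may assume positive. Then $\int_D\Theta^\circ(|f|/\lambda)=1$. So the last random variable is at most 1 and has expectation at least $p$, and Lemma 3.1 gives the assertion.
\end{proof}

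The next result is deterministic and will be used to absorb the drift. Kernels $g\in L^1_{\rm loc}([0,\infty))$ are always extended by 0 to $(-\infty,0)$, and we write
$$
\kappa_h(x):=\frac{g(x+h)-g(x)}h,\qquad\rho_v(x):=(v-x)^+.
$$

\begin{lemma}
Let $\Theta$ be a gauge and $\ell>0$. Suppose that for a constant $C_0$,
\begin{equation*}
\|\kappa_h\rho_vI_{[0,\infty)}\|_\Theta\le C_0\Big(1+\int_{\mathbb R}|\kappa_h|\rho_v\,dx\Big)\quad\text{for }0<h\le1,\ 0<v\le\ell+2.\tag{3.1}
\end{equation*}
Then $g$ has an absolutely continuous version on $[0,\ell]$, and $\|g'I_{[0,\ell]}\|_\Theta<\infty$.
\end{lemma}

\begin{proof}
Call the left-hand side of (3.1) $\beta_h(v)$ and put $\alpha_h(y):=\int_{-\infty}^y|\kappa_h|$. Both are finite. With $\eta$ from (2.2), fix $\delta\in(0,1]$ such that $C_0\eta(\delta)\le\frac18$, and consider $h\le\delta/2$.

1) We first bound $\alpha_h(0)=\frac1h\int_0^h|g|$. For integers $j\ge0$ with $jh\le\delta/2$, telescoping gives $\int_0^h|g|\le\int_{jh}^{(j+1)h}|g|+h\int_0^{\delta/2}|\kappa_h|$. Averaging over these $j$ yields
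$$
\alpha_h(0)\le\frac2\delta\int_0^\delta|g|+\int_0^{\delta/2}|\kappa_h|.
$$
By (2.2), $\int|\kappa_h|\rho_\delta\le2\delta\alpha_h(0)+\eta(\delta)\beta_h(\delta)$. So (3.1) gives $\beta_h(\delta)\le\frac87C_0(1+2\delta\alpha_h(0))$, and hence
$$
\int_0^{\delta/2}|\kappa_h|\le\frac2\delta\eta(\delta)\beta_h(\delta)\le\frac1\delta+\frac47\alpha_h(0).
$$
The two displays show that $\alpha_h(0)$ is bounded in $h$.

2) For $\delta\le v\le\ell+2$, split the integral in (3.1) at $v-\delta$. By (2.2), it is at most $(v+1)\alpha_h(v-\delta)+\eta(\delta)\beta_h(v)$. Therefore
$$
\beta_h(v)\le2C_0\big(1+(v+1)\alpha_h(v-\delta)\big).
$$
Also by (2.2), $\alpha_h(v-\delta/2)\le\alpha_h(0)+\frac2\delta\eta(v)\beta_h(v)$. Taking successively $v=\delta,\frac32\delta,2\delta,\dots$, we find that $\beta_h(v)$ is bounded in $h$ for some $v\ge\ell+1$. So the functions $\kappa_hI_{[0,\ell]}$ are bounded in $L^\Theta$, and hence uniformly integrable. Along a sequence $h\to0$, they converge weakly in $L^1$. The limit is the distributional derivative of $g$ on $(0,\ell)$, and it is in $L^\Theta$ by convexity.
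\end{proof}

\subsection{Sums of integrals with respect to a L\'evy basis}
Here we use the setting of Section 2.3. For a finite family $f=(f_i)$ of deterministic functions, we write $|f|:=\sum_i|f_i|$. Constants $C$ depend only on those in (2.4) and (2.5), and not on the size of the family.

\begin{lemma}
Suppose $|f|\le Rw$ and $\mathcal K(w)<\infty$. With $\mathsf s:=\sum_i\|f_i\|_w$, we have
$$
\mathsf s\le CE\Big[\sum_i|M^w(f_i)|\Big],\qquad E\Big[\Big(\sum_i|M^w(f_i)|\Big)^2\Big]\le C(\mathsf s^2+R\,\mathsf s).
$$
\end{lemma}

\begin{proof}
We may assume that $\lambda_i:=\|f_i\|_w>0$ for all $i$. Then
$$
\varrho_i(du):=\Big(c_u\frac{f_i(u)^2}{\lambda_i^2}+\int_{\{w(u)|x|\le1\}}\chi\Big(\frac{f_i(u)x}{\lambda_i}\Big)F_u(dx)\Big)m(du)
$$
is a probability measure. The martingale $Z$ with terminal value $M^w(f_i)/(p\lambda_i)$ has $\mathcal C(Z)\ge\varrho_i(|\sigma|\ge p)$. So Lemma 3.1 and (2.5) give $E[|M^w(f_i)|]\ge p^2\lambda_i/24$, which proves the first inequality.

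For the second, remove from $M^w(f_i)$ the compensated jumps with $|f_ix|>\lambda_i$. What remains has $L^2$-norm at most $C\lambda_i$. The absolute values of the removed parts add up to at most
$$
\int q|\sigma|\,d(\mu-\nu)+2\int q|\sigma|\,d\nu,\qquad\text{where }q:=I_{\{w|x|\le1\}}\sum_i|f_ix|I_{\{|f_ix|>\lambda_i\}}.
$$
We have $q\le R$, and $\int q\,d\nu\le\mathsf s$ by (2.1). So this has $L^2$-norm at most $C(\sqrt{R\,\mathsf s}+\mathsf s)$.
\end{proof}

The semimartingale property only provides bounds in probability. The following key result turns these into deterministic bounds.

\begin{proposition}
Let $\mathcal A$ be a set of finite families $f$ with $\mathcal K(|f|)<\infty$. If the random variables $\Sigma(f):=\sum_i|\Lambda^\sigma(f_i)|$, $f\in\mathcal A$, are bounded in probability, then
\begin{equation*}
\lim_{\lambda\to\infty}\sup_{f\in\mathcal A}\mathcal K(|f|/\lambda)=0\quad\text{and}\quad\sup_{f\in\mathcal A}\sum_i\|f_i\|_{|f|}<\infty.\tag{3.2}
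\end{equation*}
\end{proposition}

\begin{proof}
For $R\ge1$, we use (2.6) with $w=|f|/R$ and write
\begin{align*}
\mathsf s_R(f)&:=\sum_i\|f_i\|_w,& n_R&:=\nu(|f||x|>R),\\
M_R&:=\sum_i|M^w(f_i)|,& A_R&:=\sum_i|A^w(f_i)|.
\end{align*}
Note that $\mathsf s_R$ increases with $R$. In steps 1)--3), we consider any sequence of families such that
\begin{equation*}
\mathcal K(|f|)\le p/2,\qquad\mathsf s_1(f)\le1,\qquad\Sigma(f)\to0\text{ in probability},\tag{3.3}
\end{equation*}
and show that $\mathcal K(|f|)\to0$ and $\mathsf s_1(f)\to0$. We suppress the index of the sequence, and take limits along it with $R$ fixed.

1) We first show that large jumps are rare. Let $O_R$ be the number of atoms of $\mu$ in $\{|f||x|>R\}$, and $O'_R$ the number of those with $|\sigma_u|\ge p$. As $\sigma$ is predictable, $E[O_R']\ge pn_R$. As $\mu$ is Poisson, $E[O_R(O_1-1)]=n_Rn_1\le pn_R/2$. The indicator of $\{O_1=O_R'=1\}$ is at least $O'_R-O_R(O_1-1)$, and so this event has probability at least $pn_R/2$. On it, (2.6) gives $\Sigma(f)\ge pR-M_1-A_1$. But $E[(M_1+A_1)^2]\le C$ by Lemma 3.4 and (2.7). Therefore
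$$
pn_R/2\le P[\Sigma(f)\ge pR/2]+CR^{-2},
$$
and we obtain
\begin{equation*}
\limsup n_R\le CR^{-2}\quad\text{for all }R\ge1.\tag{3.4}
\end{equation*}

2) Fubini's theorem gives
$$
\mathcal K(|f|/R)=R^{-2}\Big(\mathcal K(|f|)+\int_1^R2yn_y\,dy\Big).
$$
The triangle inequality and $\chi(x)\le2|x|$ give
$$
\mathsf s_R\le\mathsf s_1+2\int_{\{1<|f||x|\le R\}}|f||x|\,d\nu\le1+2n_1+2\int_1^Rn_y\,dy.
$$
Because $n_y\le1$, we can use (3.4) under both integrals. In particular, $\limsup\mathsf s_R\le C$. Now (2.7) and Lemma 3.4 yield
$$
\limsup\|A_R\|_{L^2}\le C\frac{1+\log R}R,\qquad\limsup E[M_R^2]\le CR.
$$

3) On $\{O_R=0\}$, we have $|\Sigma(f)-M_R|\le A_R$. So $\Sigma(f)I_{\{O_R=0\}}$ is bounded in $L^2$, and it tends to 0 in $L^1$ by (3.3). Since $P[O_R>0]\le n_R$, Cauchy--Schwarz gives
$$
E[M_R]\le E[\Sigma(f)I_{\{O_R=0\}}]+E[A_R]+\big(n_RE[M_R^2]\big)^{1/2}.
$$
With Lemma 3.4, it follows that $\limsup\mathsf s_R\le CR^{-1/2}$. As $\mathsf s_R$ increases with $R$, this forces $\mathsf s_R\to0$ for every $R$. The function $|f|$ has $\|\cdot\|_{|f|/R}$-seminorm at most $\mathsf s_R$. So once $\mathsf s_R\le1$, convexity gives $\mathcal K(|f|)\le\mathsf s_R+n_R$. Hence $\mathcal K(|f|)\to0$ by (3.4).

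4) Now fix $\varepsilon\in(0,p/2]$. For $f\in\mathcal A$, let $\lambda(f)$ be the smallest $\lambda\in\{1,2,4,\dots\}$ with $\mathcal K(|f|/\lambda)\le\varepsilon$ and $\mathsf s_1(f/\lambda)\le1$. It exists because $\|f_i/\lambda\|_{|f|/\lambda}^2\le\mathcal K(|f|/\lambda)\to0$. Suppose that $\lambda(f)\to\infty$ along a sequence in $\mathcal A$. Then $\tilde f:=f/\lambda(f)$ satisfies (3.3), so that
$$
\mathcal K(2|\tilde f|)\le4\mathcal K(|\tilde f|)\to0\quad\text{and}\quad\mathsf s_1(2\tilde f)\le2\mathsf s_1(\tilde f)\to0.
$$
This contradicts the minimality of $\lambda(f)$. So $\bar\lambda:=\sup_{\mathcal A}\lambda(f)$ is finite. For all $f\in\mathcal A$, we then have $\mathcal K(|f|/\bar\lambda)\le\varepsilon$ and $\mathsf s_1(f)\le\mathsf s_{\lambda(f)}(f)\le\bar\lambda$. As $\varepsilon$ was arbitrary, (3.2) follows.
\end{proof}

\section{Two characterisations of Volterra semimartingales}
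We can now prove our main results, beginning with convolutions. Let $S$ be a real-valued semimartingale null at 0 and $g\in L^1_{\rm loc}([0,\infty))$. Let $\xi$ be an $\mathcal F_0\otimes\mathcal B([0,\infty))$-measurable process with locally integrable paths; it stands for an initial curve or for the effect of the noise before time 0. We say that $X=\xi+g*dS$ if $X$ is RCLL and, almost surely,
\begin{equation*}
\int_0^tX_s\,ds=\int_0^t\xi_s\,ds+\int_0^tg(t-s)S_s\,ds\quad\text{for all }t\ge0.\tag{4.1}
\end{equation*}
If there is a semimartingale $X$ with this property, we say that $\xi+g*dS$ is a semimartingale. The formulation (4.1) makes sense for every $g$ and $S$. For $g\in L^2_{\rm loc}$, it is equivalent to $X_t=\xi_t+\int_0^tg(t-s)\,dS_s$ $P\otimes dt$-a.e., by the classic stochastic Fubini theorem in Protter \cite[Theorem IV.65]{Pr05}.

\begin{theorem}
Let $\Theta$ be a doubling gauge.\\
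1) If $S$ is at least $\Theta$-active and $\xi+g*dS$ is a semimartingale, then $g\in W^{1,\Theta}_{\rm loc}$.\\
2) If $S$ is at most $\Theta$-active and $g\in W^{1,\Theta}_{\rm loc}$, then $g*dS$ is a semimartingale. It is the sum of $g(0)S$ and a continuous process of finite variation.\\
3) If $S$ is not predictable and $\xi+g*dS$ is a semimartingale, then $g$ agrees a.e.\ with a function of locally finite variation.\\
4) Suppose that $\xi$ is deterministic and $g$ does not vanish a.e.\ on any interval $[0,\delta]$. Then it is enough in 1) and 3) that $X=\xi+g*dS$ is a semimartingale in its own filtration.
\end{theorem}

\begin{proof}
For 1) and 3), we only assume that $X$ is a semimartingale in a filtration $\mathbb G\subseteq\mathbb F$ such that $S$ is $\mathbb G$-adapted and $\xi$ is $\mathcal G_0$-measurable. By changing $\xi$, we can take $X_0=0$. Fix $\ell>0$.

1) Choose $T_0$ such that $S$ is at least $\Theta$-active on $[0,T_0]$, and put $T:=T_0+\ell+4$. By Section 2.2 and the proof of Lemma 2.2, 1), we can change the probability so that in addition, $X$ is tame in $\mathbb G$ and $S$ is tame in $\mathbb F$ on $[0,T]$. Let $X=N+V$ and $S=M+A$ be the respective canonical decompositions. Then $a(ds):=E[|dA_s|]$ is a finite measure on $[0,T]$.

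For $h,\varepsilon\in(0,1]$, let $\kappa(x):=\frac1\varepsilon\int_x^{x+\varepsilon}\kappa_h$. This is continuous and locally of finite variation, so that its integrals with respect to $S$ are defined pathwise. For $t\le T-2$, (4.1) and integration by parts give
$$
\frac1{h\varepsilon}\int_0^\varepsilon(X_{t+y+h}-X_{t+y})\,dy=\zeta_t+\int_0^T\kappa(t-s)\,dS_s,
$$
where $\zeta_t$ is $\mathcal G_0$-measurable. It is integrable because the other two terms are. Let $R_t$ be the conditional expectation of the left-hand side given $\mathcal G_t$. As $N$ does not contribute to it,
$$
\int_0^{T-2}E[|R_t|]\,dt\le E\Big[\int_0^T|dV_s|\Big]<\infty.
$$
On the other hand, since $S$ is $\mathbb G$-adapted and $\mathcal G_t\subseteq\mathcal F_t$,
$$
R_t=\zeta_t+\int_0^t\kappa(t-s)\,dS_s+E\Big[\int_{(t,T]}\kappa(t-s)\,dA_s\,\Big|\,\mathcal G_t\Big].
$$
For $r\le t$, the first two terms add up to $Y+Z+\int_{(r,t]}\kappa(t-s)\,dA_s$, where $Y$ is $\mathcal F_r$-measurable and $Z:=\int_{(r,t]}\kappa(t-s)\,dM_s$. From $E[Z|\mathcal F_r]=0$, we get $E[|Z|]\le2E[|Y+Z|]$. So Lemma 3.2 yields
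\begin{equation*}
\frac p{48}\big\|\kappa(t-\cdot)I_{D\cap(r,t]}\big\|_{\Theta^\circ}\le E[|R_t|]+\int_{(r,T]}|\kappa(t-s)|\,a(ds).\tag{4.2}
\end{equation*}

Now choose for $r$ a density point of $D$ at which $a$ has a finite derivative. Then there is a constant $C$ with
$$
a((r,r+y])\le Cy\ \text{ for all }y>0,\qquad|D\cap(r,r+y]|\ge y/C\ \text{ for }0<y\le T.
$$
Take $v\le\ell+2$, substitute $x=t-s$ and integrate (4.2) over $t\in[r,r+v]$. By Minkowski's inequality, the integral of the norm on the left is at least
$$
\Big\|x\mapsto\kappa(x)I_{\{x\ge0\}}\,|D\cap(r,r+v-x]|\Big\|_{\Theta^\circ}\ge\frac1C\|\kappa\rho_vI_{[0,\infty)}\|_{\Theta^\circ}.
$$
The integral of the last term in (4.2) is at most
$$
\int_{\mathbb R}|\kappa(x)|\,a((r,r+v-x])\,dx\le C\int_{\mathbb R}|\kappa|\rho_v\,dx.
$$
Thus (3.1) holds for $\kappa$ and $\Theta^\circ$, with a constant independent of $h$, $\varepsilon$ and $v$. As $\varepsilon\to0$, we have $\kappa\to\kappa_h$ a.e.\ and in $L^1_{\rm loc}$, so that (3.1) holds for $\kappa_h$ by Fatou's lemma. Lemma 3.3 shows that $g$ is absolutely continuous on $[0,\ell]$ with $\int_0^\ell\Theta^\circ(|g'|/\lambda)<\infty$ for some $\lambda$. Since $\Theta\le n\Theta^\circ+\Theta(n)$ and $\Theta$ is doubling, $\int_0^\ell\Theta(|g'|)<\infty$.

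2) Fix $T$ and put $k:=g'I_{[0,T]}$. On $[0,T]$, (4.1) holds with $\xi=0$ for $X=g(0)S+k*S$, where $k*S$ is the ordinary convolution. Let $M$ be the sum of $S^c$ and the compensated jumps of $S$ of size at most 1. Then $S-M$ and $k*(S-M)$ are of finite variation, and it remains to treat the continuous process $Y:=k*M$.

The process $\int_0^T\Gamma^S(|k(y)|)\,dy$ is finite by assumption. It is increasing, right-continuous and predictable, and so we can make it bounded by stopping $S$. For a bounded Borel function $f$, put
$$
\varrho(f):=E\Big[\int_0^Tf^2\,d[S]^c+\int_{(0,T]\times[-1,1]}\chi(f(s)x)\,\nu^S(ds,dx)\Big].
$$
Estimating the compensated jumps with $|fx|>1$ in $L^1$ and the rest in $L^2$ gives $E[|f\cdot M_T|]\le2\varrho(f)+\sqrt{\varrho(f)}\le1+3\varrho(f)$. With $k_h(x):=\frac1h\int_x^{x+h}k$, we have $Y_{t+h}-Y_t=h\int_0^Tk_h(t-s)\,dM_s$. So Fubini's theorem and Jensen's inequality yield
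$$
E\Big[\frac1h\int_0^{T-h}|Y_{t+h}-Y_t|\,dt\Big]\le T+3E\Big[\int_0^T\Gamma^S_T(|k(y)|)\,dy\Big]<\infty.
$$
By Fatou's lemma, almost every path of $Y$ has difference quotients bounded in $L^1$ along some sequence $h\to0$. Hence $Y$ is of finite variation.

3) Here we work in $\mathbb G$, for which $S$ is also a semimartingale and not predictable. Choose $T_0$ such that $S$ is not predictable on $[0,T_0]$, and make both $S=M+A$ and $X=N+V$ tame on $[0,T]$, where $T:=T_0+\ell$. Then $M$ is not continuous on $[0,T_0]$. So there is a stopping time $\tau$ with values in $(0,T_0]\cup\{\infty\}$ such that $P[\tau<\infty]>0$ and $\Delta M_\tau\ne0$ on $\{\tau<\infty\}$. Subtract from ${\rm sign}(\Delta M_\tau)I_{\{t\ge\tau\}}$ its compensator, and stop when the variation of the latter reaches a large constant. This gives a martingale $H$ of bounded total variation which is constant after $T_0$ and has $E[[M,H]_T]>0$.

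Extend $S$ and $X$ by 0 to negative times and set
$$
\alpha(y):=E\Big[\int_0^{T_0}S_{s+y}\,dH_s\Big],\qquad\beta(y):=E\Big[\int_0^{T_0}X_{s+y}\,dH_s\Big]\qquad\text{for }y\le\ell.
$$
For $y<0$, the integrands are predictable, so that $\alpha(y)=\beta(y)=0$. For $y\ge0$, the optional projection of $M_{\cdot+y}$ is $M$, and hence
$$
\alpha(y)=E[[M,H]_T]+E\Big[\int_0^{T_0}A_{s+y}\,dH_s\Big].
$$
So $\alpha$ is right-continuous and of finite variation on $[0,\ell]$, and $\alpha(0)>0$ because $A$ is predictable. In the same way, $\beta$ is of finite variation.

Now take $t=s+y$ in (4.1), integrate with respect to $dH_s$ and take expectations. The term with $\xi$ is predictable and drops out, which leaves $\int_0^y\beta=\int_0^yg(x)\alpha(y-x)\,dx$. So $\beta=g*d\alpha$ a.e.\ on $[0,\ell]$. Here $d\alpha=\alpha(0)(\delta_0+\gamma)$ for a finite signed measure $\gamma$ on $(0,\ell]$. As $\int e^{-\lambda x}|\gamma|(dx)<1$ for large $\lambda$, the Neumann series provides a finite measure which is a convolution inverse of $d\alpha$ on $[0,\ell]$. Convolving $\beta$ with it gives a version of $g$ of finite variation.

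4) Let $\mathbb G$ be the usual augmentation of the filtration of $X$. By (4.1), $\mathbb G\subseteq\mathbb F$. Titchmarsh's convolution theorem says that under our assumption on $g$, the operator $f\mapsto g*f$ is injective on $L^2[0,t]$. So its adjoint has dense range, and (4.1) shows that $\int_0^tf(s)S_s\,ds$ is $\mathcal G_t$-measurable for every $f\in L^2[0,t]$. By right-continuity, $S$ is $\mathbb G$-adapted, and the proofs of 1) and 3) apply.
\end{proof}

Theorem 4.1 and Lemma 2.2 give the following equivalences. For the ``if'' part of 3), note that the convolution of two finite measures is a finite measure.

\begin{corollary}
1) If $d[S]$ is not a.s.\ singular, then $g*dS$ is a semimartingale if and only if $g\in W^{1,2}_{\rm loc}$.\\
2) If $S=\sigma\cdot L+A$ is as in Lemma 2.2, 3), then $g*dS$ is a semimartingale if and only if $g\in W^{1,\Theta_L}_{\rm loc}$.\\
3) If $S$ is of finite variation and not predictable, then $g*dS$ is a semimartingale if and only if $g$ has a version of locally finite variation.
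\end{corollary}

We turn to general kernels, in the setting of Section 2.3. For $t\in[0,T]$, let $\Psi_t$ be a measurable function on $U$ with $\mathcal K(|\Psi_t|)<\infty$ and $\Psi_t(s,z)=0$ for $s>t$. Nothing is assumed about the dependence on $t$. For a partition $\pi=(t_i)$ of $[0,T]$, we split each increment $\Psi_{t_i}-\Psi_{t_{i-1}}$ into the parts
$$
f_i^\pi:=(\Psi_{t_i}-\Psi_{t_{i-1}})I_{\{s\le t_{i-1}\}},\qquad d_i^\pi:=\Psi_{t_i}I_{\{t_{i-1}<s\le t_i\}},
$$
which act on the past and on the new noise, respectively. The {\it variation} of $\Psi$ is the $m$-essential supremum $w$ of the functions $w^\pi:=\sum_i|\Psi_{t_i}-\Psi_{t_{i-1}}|$ over all $\pi$. If each $t\mapsto\Psi_t(u)$ is right-continuous, $w(u)$ is its usual total variation.

\begin{theorem}
Assume (2.4) and (2.5). The process $X_t=\int\Psi_t\,\sigma\,d\Lambda$, $0\le t\le T$, has a semimartingale modification if and only if
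\begin{align*}
&\lim_{t'\downarrow t}\mathcal K(|\Psi_{t'}-\Psi_t|)=0\quad\text{for all }t<T,\tag{4.3}\\
&w<\infty\ m\text{-a.e.}\quad\text{and}\quad\mathcal K(w)<\infty,\tag{4.4}\\
&\sup_\pi\sum_i\|f_i^\pi\|_w<\infty.\tag{4.5}
\end{align*}
In particular, this holds either for every volatility $\sigma$ or for none.
\end{theorem}

\begin{proof}
1) Let $X$ be a semimartingale and write $\Delta_i:=X_{t_i}-X_{t_{i-1}}$. The sums $\sum_i\Delta_i^2=X_T^2-X_0^2-2\sum_iX_{t_{i-1}}\Delta_i$ are bounded in probability over all partitions. For a partition with $n$ intervals, consider the family
$$
e_\theta:=2^{-n}\sum_i\theta_i(\Psi_{t_i}-\Psi_{t_{i-1}}),\qquad\theta\in\{-1,1\}^n.
$$
By Jensen's inequality for the uniform distribution of $\theta$,
$$
\Sigma(e)\le\Big(\sum_i\Delta_i^2\Big)^{1/2}\quad\text{and}\quad|e|\ge\max_i|\Psi_{t_i}-\Psi_{t_{i-1}}|\ge|d^\pi|,
$$
where the last step uses that the $d_i^\pi$ have disjoint supports. So Proposition 3.5 gives $\sup_\pi\mathcal K(|d^\pi|/\lambda)\to0$ as $\lambda\to\infty$.

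2) The random variables $h_i:={\rm sign}\,\Lambda^\sigma(f_i^\pi)$ are $\mathcal F_{t_{i-1}}$-measurable, and
$$
\Sigma(f^\pi)=\sum_ih_i\Delta_i-\Lambda^\sigma\Big(\sum_ih_id_i^\pi\Big).
$$
Both terms on the right are bounded in probability, the second by 1) and (2.8). Hence (3.2) holds for the families $f^\pi$. As $w^\pi=|f^\pi|+|d^\pi|$, we get $\sup_\pi\mathcal K(w^\pi/\lambda)\to0$. The $w^\pi$ increase under refinement, so that $w$ is the increasing limit of a sequence of them. With $K_u(\infty):=\sup_yK_u(y)$, monotone convergence gives $\mathcal K(w/\lambda)\to0$. Since $K_u(\infty)>0$, this implies (4.4). Moreover, $|f^\pi|\le w$ gives $\|\cdot\|_w\le\|\cdot\|_{|f^\pi|}$, and so (4.5) follows from (3.2).

If $t_k\downarrow t$, there are $a_k\to\infty$ such that the $a_k(X_{t_k}-X_t)$ are bounded in probability. For every $\lambda$,
$$
\limsup_k\mathcal K(|\Psi_{t_k}-\Psi_t|)\le\sup_k\mathcal K(a_k|\Psi_{t_k}-\Psi_t|/\lambda).
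$$
The right-hand side tends to 0 as $\lambda\to\infty$ by Proposition 3.5. This proves (4.3).

3) Conversely, assume (4.3)--(4.5). By (2.6), $X_t-X_0=M_t+J_t+A_t$, where $M_t:=M^w(\Psi_t-\Psi_0)$ and $J_t$, $A_t$ are defined likewise. These processes are adapted. By (4.3), every sequence $t_k\downarrow t$ has a subsequence along which $\Psi_{t_k}\to\Psi_t$ $m$-a.e. So all three are right-continuous in probability, by dominated convergence.

The elementary integrals of $J$ are bounded by the finite sum $\int_{\{w|x|>1\}}w|\sigma x|\,d\mu$. Those of $A$ are bounded by $\int w|\sigma\,b(w)|\,dm$, which is finite by (2.7). Those of $M$ have the form
$$
\sum_ih_iM^w(f_i^\pi)+M^w\Big(\sum_ih_id_i^\pi\Big),
$$
and they are bounded in $L^2$ by Lemma 3.4, (4.5) and (2.7). The Bichteler--Dellacherie theorem now gives the assertion.
\end{proof}

For constant volatility, the sector condition can be dropped.

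\begin{corollary}
Let $\Lambda$ be as in Section 2.3, but without (2.4), and let each $\Psi_t$ be $\Lambda$-integrable in the sense of \cite{RR}. Then $X_t=\int\Psi_t\,d\Lambda$ has a semimartingale modification if and only if (4.3)--(4.5) hold and the function
$$
A_t=\int_{\{w>0\}}(\Psi_t-\Psi_0)(u)\,b_u(w(u))\,m(du)
$$
is right-continuous and of finite variation.
\end{corollary}

\begin{proof}
If $X$ is a semimartingale, so is the difference of two independent copies of $X$ in the product filtration. It is driven by a symmetric basis, for which $\mathcal K$ is doubled and $\|\cdot\|_w$ changes by a factor between 1 and 2. So Theorem 4.3 gives (4.3)--(4.5), and we may assume these in both directions.

By \cite[Theorem 2.7]{RR}, a function $f$ is $\Lambda$-integrable if and only if $\mathcal K(|f|)$ and $\int|f\,b(|f|)|\,dm$ are finite. For $0<|f|\le w$, we have $|f|\,|b_u(w)-b_u(|f|)|\le K_u(w)$. Hence $A$ is well defined and $X-X_0=M+J+A$. Step 3) above shows without using (2.4) that $M$ and $J$ have semimartingale modifications. Finally, a deterministic function is a semimartingale if and only if it is right-continuous and of finite variation.
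\end{proof}

\section{Applications to Volterra equations and ambit fields}
Theorem 4.1 applies directly to solutions of equations, because it does not matter how the coefficients depend on the solution.

\begin{corollary}
Let $W$ be a Brownian motion, $g\in L^2_{\rm loc}$, and $x_0$ an RCLL function. Suppose that an RCLL process $X$ satisfies
$$
X_t=x_0(t)+\int_0^tg(t-s)(b_s\,ds+\sigma_s\,dW_s)\qquad P\otimes dt\text{-a.e.},
$$
where $b$ and $\sigma$ are predictable, $|b|+\sigma^2$ has locally integrable paths, and $\sigma$ is not a.e.\ zero. Then $X$ is a semimartingale if and only if $g\in W^{1,2}_{\rm loc}$ and $x_0$ is of locally finite variation. If $g$ does not vanish a.e.\ near 0, the same criterion holds in the filtration of $X$.
\end{corollary}

\begin{proof}
Apply Theorem 4.1 with $\Theta(y)=y^2$. Once $g*dS$ is a semimartingale, $X$ is one if and only if $x_0$ is. This also holds in the filtration of $X$, to which $g*dS=X-x_0$ is adapted.
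\end{proof}

The theorem can also be read in the opposite direction: if the kernel is irregular and the output is a semimartingale, the noise must be singular. Consider the equation
\begin{equation*}
X_t=G_0(t)+\int_0^tk(t-s)Z_s\,ds,\qquad d[Z]^c=c\,dX,\tag{5.1}
\end{equation*}
where $G_0$ is a function, $c>0$, $X$ is continuous, adapted and increasing, and $Z$ is a semimartingale null at 0. It describes the integrated variance in Volterra Heston models. If $k\in L^2_{\rm loc}$ and $G_0$ is absolutely continuous, then so is $X$; see Abi Jaber \cite[Lemma 2.1]{AJ}.

\begin{corollary}
If $k\in L^1_{\rm loc}\setminus L^2_{\rm loc}$, then for every solution of (5.1), the measure $dX$ is a.s.\ singular with respect to Lebesgue measure.
\end{corollary}

\begin{proof}
With $g:=\int_0^\cdot k$, the semimartingale $X$ equals $G_0+g*dZ$, and $g\notin W^{1,2}_{\rm loc}$. By Theorem 4.1, 1) and Lemma 2.2, 2), $d[Z]$ is a.s.\ singular.
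\end{proof}

For $k(t)=(2\pi t)^{-1/2}$, this is the singularity of super-Brownian local time at a point catalyst, due to Dawson et al.\ \cite{DFLM}. For fractional kernels, Jusselin/Rosenbaum \cite{JR} show that there is no spot variance. Corollary 5.2 needs no structure on $k$.

Now consider an ambit field $\int G(t,z;u)\sigma_u\,\Lambda(du)$, where the indicator of the ambit set is part of $G$ and $G$ vanishes for $s>t$. Observing it along a curve $\gamma(t)=(t,z(t))$ gives the kernel $\Psi_t=G(\gamma(t);\cdot)$. Podolskij \cite[Remark 2.11]{Po} asks, for $\sigma\equiv1$, when the result is a semimartingale. Corollary 4.4 answers this in the filtration of the noise, and Theorem 4.3 adds stochastic volatility. For translation-invariant kernels, the answer takes a geometric form.

Let $\mathcal Z=\mathbb R^d$, let $m$ be Lebesgue measure, and let $\Lambda$ be centred, with characteristics that do not depend on $u$. Assume that
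\begin{equation*}
\int_{\{|xy|>1\}}|xy|\,F(dx)\le CK(y)\quad\text{for all }y>0.\tag{5.2}
\end{equation*}
A similar condition appears in Basse-O'Connor/Rosi\'nski \cite{BR13}. It holds for square-integrable bases with $c>0$, and for stable and tempered stable bases of index in $(1,2)$. Since $yb(y)=-\int_{\{|xy|>1\}}xy\,F(dx)$, it implies (2.4). It also shows that
$$
\Theta(y):=cy^2+\int\chi(xy)F(dx)
$$
satisfies $K\le\Theta\le CK$. This $\Theta$ is a doubling gauge. Indeed, if the increasing function $\Theta(y)/y$ were bounded, we would have $c=0$ and $\int|x|F(dx)<\infty$, and hence $K(y)/y\to0$, which contradicts $\Theta\le CK$. For Gaussian and $\alpha$-stable noise, $L^\Theta$ is $L^2$ and $L^\alpha$, respectively.

Let $\mathbb H:=(0,\infty)\times\mathbb R^d$ and take $g\in L^\Theta(\mathbb H)$, extended by 0. Denote by $\mathcal E$ the linear space of all $e\in\mathbb R^{1+d}$ for which the distributional derivative $\partial_eg$ on the open set $\mathbb H$ belongs to $L^\Theta(\mathbb H)$.

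\begin{theorem}
Assume (2.5) and (5.2), and let $\gamma(t)=(t,z(t))$ be absolutely continuous on $[0,T]$. Then $X_t=\int g(\gamma(t)-u)\sigma_u\,\Lambda(du)$ has a semimartingale modification if and only if $\gamma'(t)\in\mathcal E$ for almost every $t$.
\end{theorem}

\begin{proof}
For $e\in\mathbb H$, put $\vartheta(e):=\|(g(\cdot+e)-g)I_{\mathbb H}\|_\Theta$. A change of variables gives $\|f_i^\pi\|_\Theta=\vartheta(\gamma(t_i)-\gamma(t_{i-1}))$.

1) If $X$ is a semimartingale, then (4.4), (4.5) and (5.2) yield
$$
\sum_i\|f_i^\pi\|_\Theta\le\sum_i\|f_i^\pi\|_w+2\int_{\{w|x|>1\}}w|x|\,d\nu\le C\quad\text{for all }\pi.
$$
Averaging over the shifted grids of mesh $h$ gives $\int_0^{T-h}\vartheta(\gamma(t+h)-\gamma(t))\,dt\le Ch$. By Fatou's lemma, for a.e.\ $t$ the functions
$$
\frac1h\big(g(\cdot+\gamma(t+h)-\gamma(t))-g\big)
$$
are bounded in $L^\Theta(\mathbb H)$ along a sequence $h\to0$. If $\gamma'(t)$ exists, they converge to $\partial_{\gamma'(t)}g$ as distributions on $\mathbb H$. As at the end of the proof of Lemma 3.3, the limit is in $L^\Theta(\mathbb H)$.

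2) Suppose $\gamma'\in\mathcal E$ a.e. Then all increments of $\gamma$ are in $\mathcal E$. As $\mathcal E$ is finite-dimensional, $\vartheta(e)\le\|\partial_eg\|_\Theta\le C|e|$ for $e\in\mathcal E\cap\mathbb H$. So $\sum_i\|f_i^\pi\|_\Theta$ is bounded by a multiple of the length of $\gamma$, which gives (4.5).

Next, $\mathcal E$ contains a vector $e$ with first coordinate 1. For a.e.\ $q\in\mathbb H$, we have $|g(q)|\le\int_0^1(|g|+|\partial_eg|)(q+ye)\,dy$. By Jensen's inequality,
$$
\int_{\mathbb R^d}\Theta(|g(s,z)|)\,dz\le\int_{\mathbb H}\Theta(|g|+|\partial_eg|)=:C_1<\infty\quad\text{for a.e.\ }s>0.
$$
Therefore $\int\Theta(|d^\pi|)\,dm\le C_1T$. So the functions $w^\pi=|f^\pi|+|d^\pi|$ are bounded in $L^\Theta$. Thus $w\in L^\Theta$, and (4.4) holds. Finally, (4.3) follows from the continuity of translations in $L^\Theta$, and Theorem 4.3 applies.
\end{proof}

For $d=0$, this says that a L\'evy semistationary process $\int_{-\infty}^tg(t-s)\sigma_s\,dL_s$ satisfying (2.5) and (5.2) is a semimartingale if and only if $g$ is absolutely continuous with $\int_0^\infty\Theta(|g'|)<\infty$.

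\section{Connections to the classic results}
We briefly explain which known statements are contained in our theorems, and what the theorems say about the Fubini approach.

For $\sigma\equiv1$ and $A=0$, Corollary 4.2, 2) is the criterion of Basse/Pedersen \cite[Theorem 3.1]{BP}, whose Gaussian case is the one-sided form of Knight \cite[Theorem 6.5]{Kn}. The sufficiency of $g\in W^{1,2}_{\rm loc}$ for every $S$ is the classic argument (1.1), and Theorem 4.1, 2) is an adaptation of that argument and of \cite{BP}. The new part is necessity. It shows that for a driver with nonsingular quadratic variation, no stronger stochastic Fubini theorem could admit a further convolution kernel.

For constant volatility, the Gaussian case of Theorem 4.3 corresponds to Basse \cite{Ba}. Basse-O'Connor/Rosi\'nski \cite[Theorem 3.1]{BR16} reduce the infinitely divisible case to the question whether an associated process has finite variation. They obtain criteria on the kernel for stationary increments, with necessity under additional conditions on the L\'evy measure. Corollary 4.4 gives a criterion on the kernel without these restrictions.

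Choulli/Schweizer \cite[Theorem 5.1]{CS} assume that the variation of the kernel in $t$ is finite and $S$-integrable. For kernels of the form $\Psi_t(s)\sigma_s$ and L\'evy noise, under (2.4) and (2.5), this corresponds to (4.4). Their hypothesis is therefore necessary in that setting, and (4.5) is exactly what has to be added to it. Their example has $S=W$ and $g(t)=t^\alpha$ with $\alpha>0$, where the threshold is $\alpha>\frac12$. By Corollary 4.2, the same threshold holds for every $S$ whose quadratic variation is not a.s.\ singular.

\begin{remark}
1) The condition on $[S]$ in Corollary 4.2, 1) cannot be dropped. By \cite[Theorem 2.13]{AJ}, equation (5.1) has a solution with a continuous local martingale $Z$ for $G_0(t)=t$ and $k(t)=\alpha t^{\alpha-1}$, $0<\alpha\le\frac12$. This $Z$ is not constant, and its convolution with $g(t)=t^\alpha$ is of finite variation.\\
2) Theorem 4.1 leaves one case open. If $S$ is predictable, with a nonzero martingale part and singular quadratic variation, we do not know whether the kernel of a semimartingale $g*dS$ must be of finite variation.
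\end{remark}

\section{An illustrative example}
We finally show that without the sector condition, a volatility can turn a process which is not a semimartingale into one.

Take $T=3$, let $\mathcal Z$ be a point, and let $m$ be Lebesgue measure on $(0,2]$. Let $\Lambda$ be standard Gaussian white noise on $(0,1]$, and a compensated Poisson process with unit rate and unit jumps on $(1,2]$. On $(1,2]$, we have $y|b_u(y)|=y$ and $K_u(y)=1$ for $y>1$, so that (2.4) fails.

For $n\ge1$, put $E_n:=(2^{-n},2^{-n+1}]$. The random variables $\zeta_n:=2^{n/2}\Lambda(E_n)$ are independent and standard normal. Let $N_n$ be the number of jumps in $1+E_n$; only finitely many $N_n$ are nonzero. Let $k_n$ be the tent function of height $1/n$ on $2+E_n$, and define
$$
\Psi_t:=\sum_{n\ge1}k_n(t)\big(2^{n/2}I_{E_n}+2^nI_{1+E_n}\big).
$$
For each $t$, at most one summand is nonzero. With $\sigma\equiv1$, we obtain
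$$
X_t=\sum_{n\ge1}k_n(t)\,(\zeta_n-1+2^nN_n).
$$
This process is $\mathcal F_2$-measurable. It has infinite variation on $[2,3]$, because $\sum_n|\zeta_n-1|/n=\infty$ a.s. So it is not a semimartingale.

Now let $\sigma:=\zeta_n$ on $1+E_n$ and $\sigma:=1$ elsewhere. This is predictable and satisfies (2.5). The compensator of the jumps now cancels the Gaussian part, and
$$
X_t=\sum_{n\ge1}k_n(t)\big(\zeta_n+\zeta_n(2^nN_n-1)\big)=\sum_{n\ge1}2^nN_n\zeta_n\,k_n(t)
$$
is a finite sum of tent functions. Hence it is a semimartingale. Some condition on the drift of the noise, such as (2.4), is therefore needed in Theorem 4.3, in contrast to the convolution case of Theorem 4.1.

\end{document}
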